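\documentclass[twoside,a4paper,10pt]{amsart}
\usepackage{times,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\dd}{\mathrm d}
\newcommand{\MC}{\mathcal H}
\DeclareMathOperator{\Div}{div}

\theoremstyle{plain}
\newtheorem*{teon}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\title[Bifurcation and rigidity of CMC Clifford tori]{A short proof of bifurcation and rigidity\\ for constant mean curvature Clifford tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Al\'\i as and Piccione that determines
the radii at which the constant mean curvature (CMC) Clifford tori of a Euclidean
sphere bifurcate, and those at which they are locally rigid. Bifurcation follows
from one application of the implicit function theorem, and rigidity from a
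dimension count in the Lie algebra of the orthogonal group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Jacobi fields of CMC hypersurfaces}
Let $\Sigma$ be a compact hypersurface of the unit sphere
$\Sph^{m+1}\subset\R^{m+2}$, with unit normal $\nu$ and shape operator
$S=\dd\nu$. By its mean curvature we mean the trace of $S$. When this is constant,
its derivative along a variation with normal speed $f$ is
\begin{equation}\label{eq:Jacobi}
Jf=-\Delta_\Sigma f-\big(m+\Vert S\Vert^2\big)f,
\end{equation}
see \cite{BdCE}. The elements of $\ker J$ are the \emph{Jacobi fields} of $\Sigma$,
and $\dim\ker J$ is its \emph{nullity}. Rotations of the sphere preserve mean
curvature, so their normal speeds are Jacobi fields. A minimal Clifford torus has
no others \cite{HL}. Along the family of CMC Clifford tori, whose spectra were
studied in \cite{ABP1}, further Jacobi fields appear at a discrete set of radii.
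Al\'\i as and Piccione \cite{AP} proved that new CMC hypersurfaces branch off the
family at exactly these radii.

\subsection{Bifurcation and rigidity of the Clifford family}
Fix integers $m>j\ge1$, and write $k=m-j$ and $M=\Sph^j\times\Sph^k$. The
\emph{CMC Clifford tori} are the embeddings
\[
x_r^{m,j}:M\longrightarrow\Sph^{m+1},\qquad
x_r^{m,j}(p,q)=\big(r\,p,\sqrt{1-r^2}\,q\big),\qquad r\in\left]0,1\right[.
\]
Two embeddings are \emph{congruent} if their images differ by an element of
$\mathrm O(m+2)$. Fix also $\alpha\in\left]0,1\right[$.

\begin{teon}[Al\'\i as--Piccione]
For integers $i,l\ge3$, set
\[
r_i^{m,j}=\sqrt{\frac{(i-2)(j+i-1)}{m-j+(i-2)(j+i-1)}},\qquad
s_l^{m,j}=\sqrt{\frac{j}{j+(l-2)(m-j+l-1)}},
\]
so that $r_i^{m,j}\to1$ as $i\to\infty$ and $s_l^{m,j}\to0$ as $l\to\infty$.
\begin{itemize}
\item[(a)] If $r$ is one of these numbers, then $x_r^{m,j}$ is the
$C^{2,\alpha}$-limit of a sequence of pairwise non congruent smooth CMC embeddings
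of $M$ into $\Sph^{m+1}$, none of which is congruent to a CMC Clifford torus.
\item[(b)] For every other $r\in\left]0,1\right[$, each CMC embedding of $M$ into
$\Sph^{m+1}$ that is sufficiently $C^2$-close to $x_r^{m,j}$ is congruent to
$x_\rho^{m,j}$ for some $\rho\in\left]0,1\right[$.
\end{itemize}
\end{teon}

In \cite{AP}, closeness is measured in $C^{2,\alpha}$, so (b) contains the rigidity
statement given there.

The original proof is set in the space of unparameterized embeddings. It establishes
a local Palais--Smale condition, computes the critical groups of critical orbits
by Morse theory on Banach manifolds, and uses their stability to detect bifurcation.
Rigidity comes from a finite dimensional reduction near an orbit.
Bettiol, Piccione and Siciliano \cite{BPS1} reproved (a) by combining a slice theorem
for actions on Banach manifolds with the Smoller--Wasserman bifurcation theorem.
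Their equivariant implicit function theorem \cite{BPS2} is a general tool for
statements like (b). Bettiol and Piccione \cite{BP} obtained branches with prescribed
symmetry in cohomogeneity one manifolds, again by variational bifurcation theory;
their examples include the case $j=1$. For $m=2$, the bifurcating rotational tori
are described explicitly in \cite{HPM}.

The proof below uses no variational bifurcation theory, no slices and no manifold
of unparameterized embeddings. Its two halves are independent, and each adapts a
known idea.

For (a), we let the radius of the torus depend on one coordinate of $p\in\Sph^j$.
The method of Crandall and Rabinowitz \cite{CR} is set aside in \cite{AP}, because the
relevant eigenvalues of $J$ are multiple. Among functions of one coordinate, however,
they are simple, and the Jacobi fields coming from rotations are absent.
We can then divide the equation by the amplitude of the perturbation and apply the
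implicit function theorem. This division is the device of \cite{CR}, and we carry it
out in full. Using symmetry to make an eigenvalue simple is the idea of the
equivariant branching lemma of Vanderbauwhede and Cicogna (see \cite{GSS}).
Fall, Minlend and Weth \cite{FMW} used the same class of functions for Serrin's problem
on the sphere, and Schlenk and Sicbaldi \cite{SS} showed how the Euclidean Delaunay
surfaces arise from \cite{CR}.

For (b), we observe that a nearby CMC hypersurface has small nullity, so that many
infinitesimal rotations must be tangent to it. This count was used by Hiesmayr
\cite{Hie} for solutions of the Allen--Cahn equation near minimal Clifford tori
(see also \cite{Chen}). There, the symmetry group is identified through the theorem of
Montgomery and Zippin on nearby subgroups \cite{MZ}. We replace that theorem by an
explicit symmetric matrix \eqref{eq:B}, whose eigenspaces locate the two factors of the
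torus. The matrix is built from the coordinates of the position vector and of the
normal, which are familiar tools in this subject \cite{ABP1,ABP2}.

Besides \eqref{eq:Jacobi}, the implicit function theorem, the Fredholm alternative
and the min-max formula for eigenvalues, we use the following textbook facts.
A function on $\Sph^j$ is \emph{zonal} if it depends only on the last coordinate,
that is, if it is $\mathrm O(j)$-invariant.
\begin{itemize}
\item[(F1)] The eigenvalues of $-\Delta$ on $\Sph^j$ are $n(n+j-1)$, $n\ge0$.
The eigenspace with $n=1$ has dimension $j+1$. The zonal functions in each eigenspace
form a line \cite[Ch.~IV, \S2]{SW}; for $j=1$ it is spanned by $\cos n\theta$, where
$\theta$ is the distance from the pole.
\item[(F2)] The operator $1-\Delta:C^{2,\alpha}(\Sph^j)\to C^{0,\alpha}(\Sph^j)$ is an
isomorphism, and $C^2$ solutions of smooth quasilinear elliptic equations of second
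order are smooth \cite[Ch.~6]{GT}. In particular, CMC hypersurfaces of class $C^2$
are smooth.
\end{itemize}

Section~\ref{sec:tubes} constructs the bifurcating branches.
Section~\ref{sec:symmetries} gives an open condition that forces a CMC hypersurface
to be a Clifford torus. In Section~\ref{sec:Clifford} we check this condition along
the Clifford family and deduce the Theorem.

\section{A bifurcation setup for tubes of variable radius}\label{sec:tubes}

\subsection{The mean curvature of a tube}
The map $(t,p,q)\mapsto(\sin t\;p,\cos t\;q)$ identifies
$\left]0,\frac\pi2\right[\times M$ with an open subset of $\Sph^{m+1}$, on which the
round metric is
\[
\dd t^2+\sin^2t\;g_{\Sph^j}+\cos^2t\;g_{\Sph^k}.
\]
The volume density $\sin^jt\,\cos^kt$ has logarithmic derivative
$h(t)=j\cot t-k\tan t$. For a $C^2$ function
$u:\Sph^j\to\left]0,\frac\pi2\right[$, the graph $t=u(p)$ is the image of the embedding
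\[
y_u:M\longrightarrow\Sph^{m+1},\qquad y_u(p,q)=\big(\sin u(p)\;p,\ \cos u(p)\;q\big).
\]
The constant function $u\equiv t$ gives $x^{m,j}_{\sin t}$. In this section $\nabla$,
$\Div$, $\Delta$ and $|\cdot|$ refer to the unit sphere $\Sph^j$, and
$D=\sqrt{\sin^2u+|\nabla u|^2}$.

\begin{lem}\label{lem:tube}
The mean curvature of $y_u$ is
\begin{equation}\label{eq:H}
\MC(u)=\frac{\sin u}{D}\,h(u)-\frac1{\sin u}\,\Div\Big(\frac{\nabla u}{D}\Big).
\end{equation}
If $u$ is not constant, then $y_u$ is not congruent to any CMC Clifford torus.
\end{lem}

\begin{proof}
Regard $u$ and $D$ as functions of $(t,p,q)$ that depend only on $p$. The vector field
\[
\nu=\frac{\sin u}{D}\,\partial_t-\frac1{\sin t}\,\frac{\nabla u}{D}
\]
has unit length everywhere, and it is normal to the graph along $t=u(p)$.
The mean curvature is therefore its ambient divergence at $t=u(p)$, which is
\eqref{eq:H}.

Along $y_u$, the $\R^{j+1}$-component of $\nu$ does not depend on $q$, and its
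$\R^{k+1}$-component is $-(\sin^2u/D)\,q$. Differentiating in $q$, we see that
\[
\kappa=-\frac{\sin u}{D}\,\tan u
\]
is a principal curvature. At critical points of $u$ we have $\kappa=-\tan u$, so the
continuous function $\kappa$ takes every value between $-\tan(\max u)$ and
$-\tan(\min u)$. The principal curvatures of a Clifford torus take only two values,
which proves the last assertion.
\end{proof}

\subsection{Zonal branches}
We now solve the equation $\MC(u)=\text{const.}$ near suitable constant functions.

\begin{prop}\label{prop:branch}
Let $n\ge2$ be an integer, and define $t_*\in\left]0,\frac\pi2\right[$ by
\[
k\tan^2t_*=(n-1)(n+j).
\]
There is a smooth curve $\varepsilon\mapsto u_\varepsilon\in C^{2,\alpha}(\Sph^j)$ of
zonal functions, defined near $0$, such that $u_0\equiv t_*$, each
$\MC(u_\varepsilon)$ is constant, and $u_\varepsilon$ is not constant for
$\varepsilon\ne0$.
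\end{prop}

\begin{proof}
Let $X\subset C^{2,\alpha}(\Sph^j)$ and $Y\subset C^{0,\alpha}(\Sph^j)$ be the closed
subspaces of zonal functions. Formula \eqref{eq:H} is $\mathrm O(j)$-equivariant, so it
defines a smooth map from the open set $\{u\in X:0<u<\frac\pi2\}$ to $Y$.
Since $D=\sin u+O(|\nabla u|^2)$, at a constant function $t$ we have $\MC(t)=h(t)$ and
$\dd\MC(t)=h'(t)-\Delta/\sin^2t$. Thus
\[
L_t:=\sin^2t\;\dd\MC(t)=-\Delta-j-k\tan^2t.
\]

In particular $L_{t_*}=-\Delta-n(n+j-1)$, whose kernel in $X$ is a line $\R\varphi$
by (F1). Let $X_0\subset X$ and $Y_0\subset Y$ consist of the functions that are
$L^2$-orthogonal to $\varphi$. The isomorphism in (F2) commutes with $\mathrm O(j)$, so
it restricts to an isomorphism $X\to Y$, of which $L_{t_*}$ is a compact perturbation.
By the Fredholm alternative, $L_{t_*}(X)$ has codimension one in $Y$, and integration
by parts shows that it lies in $Y_0$. Hence $L_{t_*}:X_0\to Y_0$ is an isomorphism.

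For $(\varepsilon,t,w)$ near $(0,t_*,0)$ in $\R\times\R\times X_0$, set
\[
G(\varepsilon,t,w)=\sin^2t\int_0^1
\dd\MC\big(t+\sigma\varepsilon(\varphi+w)\big)[\varphi+w]\;\dd\sigma\ \in Y.
\]
This map is smooth, and it satisfies
\begin{equation}\label{eq:G}
\begin{aligned}
\varepsilon\,G(\varepsilon,t,w)&=\sin^2t\,\big[\MC\big(t+\varepsilon(\varphi+w)\big)-h(t)\big],\\
G(0,t,w)&=L_t(\varphi+w).
\end{aligned}
\end{equation}
So $G(0,t_*,0)=0$, and the derivative of $G$ in $(t,w)$ at this point is
\[
(\dot t,\dot w)\longmapsto-\frac{2k\tan t_*}{\cos^2t_*}\,\dot t\,\varphi+L_{t_*}\dot w,
\]
an isomorphism from $\R\times X_0$ onto $\R\varphi\oplus Y_0=Y$. The implicit function
theorem gives a smooth curve $(t_\varepsilon,w_\varepsilon)$, equal to $(t_*,0)$ at
$\varepsilon=0$, with $G(\varepsilon,t_\varepsilon,w_\varepsilon)=0$. Put
\[
u_\varepsilon=t_\varepsilon+\varepsilon(\varphi+w_\varepsilon).
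\]
By \eqref{eq:G}, $\MC(u_\varepsilon)$ is the constant $h(t_\varepsilon)$. Finally,
$\varphi$ is orthogonal to the constants, whereas
$\int u_\varepsilon\varphi=\varepsilon\int\varphi^2$. So $u_\varepsilon$ is not constant
for $\varepsilon\ne0$.
\end{proof}

\section{On the symmetries of CMC hypersurfaces}\label{sec:symmetries}

\subsection{A characterization of Clifford tori}
Let $x:M\to\Sph^{m+1}$ be a CMC embedding of class $C^2$. Its image $\Sigma$ is smooth by
(F2), and fixed orientations of $M$ and $\Sph^{m+1}$ determine its unit normal $\nu$.
Define a symmetric matrix $B$ by
\begin{equation}\label{eq:B}
\langle Bv,v\rangle=\int_\Sigma\langle v,z\rangle\,\langle v,\nu(z)\rangle\;
\mathrm{vol}_\Sigma(z),\qquad v\in\R^{m+2}.
\end{equation}
Consider the following two conditions on $x$:
\begin{itemize}
\item[(R1)] $\dim\ker J\le(j+1)(k+1)$;
\item[(R2)] $B$ has $j+1$ positive and $k+1$ negative eigenvalues, counted with
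multiplicity.
\end{itemize}

\begin{prop}\label{prop:char}
A CMC embedding $x$ that satisfies \emph{(R1)} and \emph{(R2)} is congruent to
$x_\rho^{m,j}$ for some $\rho\in\left]0,1\right[$.
\end{prop}

\begin{proof}
For $A\in\mathfrak{so}(m+2)$, the hypersurfaces $e^{\sigma A}\Sigma$ all have the same
constant mean curvature, so $f_A(z)=\langle Az,\nu(z)\rangle$ belongs to $\ker J$.
Let $\mathfrak k$ be the kernel of the linear map $A\mapsto f_A$. By (R1),
\begin{equation}\label{eq:count}
\begin{aligned}
\dim\mathfrak k&\ge\dim\mathfrak{so}(m+2)-(j+1)(k+1)\\
&=\dim\mathfrak{so}(j+1)+\dim\mathfrak{so}(k+1).
\end{aligned}
\end{equation}

If $A\in\mathfrak k$, the vector field $z\mapsto Az$ is tangent to $\Sigma$. Its flow
$e^{\sigma A}$ then preserves $\Sigma$ and, by continuity in $\sigma$, also $\nu$.
Hence it preserves the quadratic form \eqref{eq:B}, and so it commutes with $B$.
It therefore preserves the sum $V$ of the eigenspaces of $B$ with positive eigenvalue.
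This shows that
\[
\mathfrak k\subset\mathfrak{so}(V)\oplus\mathfrak{so}(V^\perp).
\]
By (R2), $\dim V=j+1$ and $\dim V^\perp=k+1$, so \eqref{eq:count} forces equality.
Thus $\Sigma$ is invariant under $\mathrm{SO}(V)\times\mathrm{SO}(V^\perp)$.

The unit spheres of $V$ and $V^\perp$ have dimensions $j,k<m$, so some point of $\Sigma$
lies in neither. The orbit of this point is the product of a sphere of radius
$\rho\in\left]0,1\right[$ in $V$ and a sphere of radius $\sqrt{1-\rho^2}$ in $V^\perp$.
It is a compact $m$-dimensional submanifold of the connected $m$-manifold $\Sigma$,
hence it is all of $\Sigma$.
\end{proof}

\subsection{Stability under perturbations}
Both hypotheses of Proposition~\ref{prop:char} pass to nearby CMC embeddings.

\begin{lem}\label{lem:open}
Conditions \emph{(R1)} and \emph{(R2)} are open in the $C^2$-topology on the set of CMC
embeddings of $M$ into $\Sph^{m+1}$.
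\end{lem}

\begin{proof}
The matrix $B$ depends continuously on $x$, and it is invertible under (R2).
So (R2) is open.

The eigenvalues $\lambda_1\le\lambda_2\le\cdots$ of $J$ are the min-max values on $H^1(M)$
of
\[
\mathcal R_x(f)=\frac{\int_M\big[\,|\dd f|_x^2-(m+\Vert S_x\Vert^2)f^2\,\big]\,\mathrm{vol}_x}
{\int_Mf^2\,\mathrm{vol}_x},
\]
where the subscript refers to the geometry induced by $x$. As $x'\to x$ in $C^2$, the
induced metrics and the functions $\Vert S_{x'}\Vert^2$ converge uniformly. Hence
$|\mathcal R_{x'}-\mathcal R_x|\le\delta\,(1+|\mathcal R_x|)$, with $\delta\to0$
independently of $f$, and each $\lambda_a$ is a continuous function of $x$.
The last negative eigenvalue and the first positive one thus keep their signs near $x$.
So the nullity cannot increase, and (R1) is open.
\end{proof}

\section{The family of CMC Clifford tori}\label{sec:Clifford}

Write $r=\sin t$, with $t\in\left]0,\frac\pi2\right[$. For $n\ge2$, the definitions in
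the Theorem read
\begin{equation}\label{eq:radii}
\begin{aligned}
r=r_{n+1}^{m,j}&\iff k\tan^2t=(n-1)(n+j),\\
r=s_{n+1}^{m,j}&\iff j\cot^2t=(n-1)(n+k).
\end{aligned}
\end{equation}
We choose the orientations so that the normal of $x_r^{m,j}$ at
$z=(\sin t\;p,\cos t\;q)$ is $\nu=(\cos t\;p,-\sin t\;q)$. The principal curvatures are
then $\cot t$ and $-\tan t$, with multiplicities $j$ and $k$.
The computation of the nullity below is the usual one, cf.\ \cite{ABP1,AP}.

\begin{prop}\label{prop:Clifford}
The embedding $x_r^{m,j}$ satisfies \emph{(R2)} for every $r$. It satisfies \emph{(R1)}
if $r$ is none of the numbers $r_i^{m,j}$, $s_l^{m,j}$.
\end{prop}

\begin{proof}
Let $v=(v_1,v_2)\in\R^{j+1}\times\R^{k+1}$. The averages over $M$ of
$\langle v_1,p\rangle^2$, $\langle v_2,q\rangle^2$ and
$\langle v_1,p\rangle\langle v_2,q\rangle$ are $|v_1|^2/(j+1)$, $|v_2|^2/(k+1)$ and $0$.
Therefore
\[
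\langle Bv,v\rangle=\mathrm{Area}(\Sigma)\,\sin t\,\cos t\,
\Big(\frac{|v_1|^2}{j+1}-\frac{|v_2|^2}{k+1}\Big),
\]
which gives (R2).

The induced metric is the product of round metrics of radii $\sin t$ and $\cos t$, and
$m+\Vert S\Vert^2=j/\sin^2t+k/\cos^2t$. Products of spherical harmonics of degrees $a$
on $\Sph^j$ and $b$ on $\Sph^k$ span a dense subspace of $L^2(M)$, and by (F1) they are
eigenfunctions of $J$ with eigenvalue
\[
\frac{(a-1)(a+j)}{\sin^2t}+\frac{(b-1)(b+k)}{\cos^2t},\qquad a,b\ge0.
\]
If $b=0$, this vanishes only when $k\tan^2t=(a-1)(a+j)$, which forces $a\ge2$ and
$r=r_{a+1}^{m,j}$ by \eqref{eq:radii}. Likewise, if $a=0$, it vanishes only when $b\ge2$
and $r=s_{b+1}^{m,j}$. If $a,b\ge1$, it vanishes only for $a=b=1$, and these products
span a space of dimension $(j+1)(k+1)$. This gives (R1) for all the remaining radii.
\end{proof}

\begin{proof}[Proof of the Theorem]
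(a) Let $r=r_i^{m,j}$. By \eqref{eq:radii}, Proposition~\ref{prop:branch} with $n=i-1$
provides CMC embeddings $y_{u_\varepsilon}$ that converge to $x_r^{m,j}$ in $C^{2,\alpha}$
as $\varepsilon\to0$. They are smooth by (F2). By Lemma~\ref{lem:tube}, for
$\varepsilon\ne0$ they are not congruent to any CMC Clifford torus.

Let $\Sigma_\varepsilon$ be the image of $y_{u_\varepsilon}$. For fixed
$\varepsilon\ne0$, no $\Sigma_\delta$ with $|\delta|$ small enough is congruent to
$\Sigma_\varepsilon$. Otherwise, by compactness of $\mathrm O(m+2)$, the Clifford torus
$\Sigma_0$ would be congruent to $\Sigma_\varepsilon$ as well. We can thus choose
inductively nonzero numbers $\varepsilon_1,\varepsilon_2,\ldots$ tending to $0$ whose
hypersurfaces are pairwise non congruent. This proves (a) for $r=r_i^{m,j}$.

Exchanging the two factors, both in $M$ and in $\R^{j+1}\times\R^{k+1}$, turns
$x_r^{m,j}$ into $x^{m,k}_{\sqrt{1-r^2}}$. If $r=s_l^{m,j}$, then
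$\sqrt{1-r^2}=r_l^{m,k}$. So this case follows from the previous one, with $k$ in place
of $j$.

(b) For every other $r$, Proposition~\ref{prop:Clifford} and Lemma~\ref{lem:open} show
that all CMC embeddings sufficiently $C^2$-close to $x_r^{m,j}$ satisfy (R1) and (R2).
By Proposition~\ref{prop:char}, each of them is congruent to some $x_\rho^{m,j}$.
\end{proof}

\end{document}
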